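# Approximating Compatible Triangulations of Simple Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two simple $n$-gons with corresponding vertices can always be triangulated in the same way if extra vertices, called Steiner points, are allowed. Aronov, Seidel, and Souvaine [Comput. Geom. (1993)] proved that $\Theta(n^2)$ Steiner points are needed in the worst case, and asked how to minimize their number for a given pair of polygons. The best known approximation algorithm, by Gupta and Wenger, comes within a factor $O(\log n)$ of the minimum number of triangles. In this paper, we give a polynomial-time algorithm that comes within a constant factor of the minimum number of Steiner points, however small this number is compared with $n$. In particular, a piecewise-linear homeomorphism between two simple polygons whose size is optimal up to a constant factor can be computed in polynomial time.

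## 1 Introduction

We study the problem of triangulating two polygons at once. Given simple polygons $P$ and $Q$ with corresponding vertices, a *compatible triangulation* is one triangulated disk drawn with straight edges in both of them. It defines a piecewise-linear homeomorphism from $P$ to $Q$, and for this reason it is a basic tool in cartography [12] and in morphing [15]. In general, interior vertices, called *Steiner points*, cannot be avoided.

Aronov, Seidel, and Souvaine [3] showed that $O(n^2)$ Steiner points always suffice for two $n$-gons, and that this is tight in the worst case. They also showed how to test in polynomial time whether no Steiner point is needed, and posed the problem of minimizing their number. Faster algorithms for the case without Steiner points were recently given in [1]. Kranakis and Urrutia [10] obtained bounds in terms of the number of reflex vertices, and the quadratic bound was extended to labeled point sets [14] and to polygons with holes [4]. Lubiw and Mondal [11] proved that the minimization problem is NP-hard for polygons with holes.

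As for approximation, Gupta and Wenger [7] constructed a compatible triangulation with $O(M\log n+n\log^2 n)$ triangles, where $M$ is the optimum. Their later work [8] brings the ratio down to $O(\log n)$; see also [11]. To the best of our knowledge, this ratio has not been improved. Moreover, $M=n-2+2s$, where $s$ is the minimum number of Steiner points. Hence, these guarantees allow about $n\log n$ Steiner points for an instance that needs only one.

**Our Contributions.** We remove both the logarithmic factor and the dependence on $n$.

**Theorem 1.** *There is a polynomial-time algorithm that, given two simple polygons with corresponding vertices, computes a compatible triangulation with $O(s)$ Steiner points, where $s$ is the minimum possible number.*

No general position assumption is made. The proof has three steps. In Sect. 3, we approximate the number of triangles within a constant factor, and we account for the size of the output by constant-size witnesses. In Sect. 4, we cover the boundary by $O(s)$ disjoint pieces, each of which needs at most one Steiner point. Removing them leaves polygons with $O(s)$ vertices in total. The pieces, however, may make these polygons expensive to triangulate. In Sect. 5, we use the witnesses to find out which pieces have to be split.

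We use several known ideas. Overlaying two decompositions on a convex polygon goes back to [3], partitioning a polygon by visibility to Suri [16], and heavy paths to Sleator and Tarjan [13]. Gupta and Wenger [8] gave a constant-factor approximation for joining pairs of vertices by disjoint paths with few links. Our choice of parts in Sect. 3 plays the role of their algorithm, and we give a separate proof because we need the witnesses. Our leaning fans adapt the leaning representation of a length-2 path, introduced by Andreola et al. [2], to a point that has to see a whole chain. The reweighting scheme is that of Clarkson [6] and of Brönnimann and Goodrich [5].

## 2 Preliminaries

**Compatible triangulations.** A *polygon* is a closed region bounded by a simple polygonal curve; angles equal to $\pi$ are allowed. A *pair* $(P,Q)$ consists of two polygons whose vertices have the same names $v_1,\dots,v_n$, in counter-clockwise order. A *compatible triangulation* of $(P,Q)$ is a triangulated disk with boundary cycle $v_1,\dots,v_n$, together with straight-line embeddings onto $P$ and onto $Q$. We denote by $M(P,Q)$ its minimum number of triangles, and by $s(P,Q)$ its minimum number of interior vertices. Allowing Steiner points on the boundary would not change the latter: those on an edge can be moved slightly inward onto a convex arc, and the resulting convex gap needs no further point.

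A *diagonal* joins two vertices through the interior of a polygon. It is *common* if it is a diagonal of both $P$ and $Q$. Two pairs of vertices *cross* if they alternate along the boundary.

**Known results.** We use the following two theorems.

**Theorem 2** (Aronov, Seidel, and Souvaine [3]). *For a pair with $k$ vertices, one can compute in polynomial time a compatible triangulation with $O(k^2)$ triangles, and one without Steiner points if it exists.*

**Theorem 3** (Keil, Mitchell, Pradhan, and Vatshelle [9]). *Given weighted polygonal curves in a disk, each with an endpoint on its boundary and with $N$ segments in total, a maximum-weight set of pairwise disjoint curves can be found in $O(N^3)$ time.*

**Coordinates.** Input coordinates are rational. Every "sufficiently small" quantity that the algorithm chooses is governed by polynomially many inequalities of bounded degree, and such choices are nested only to constant depth. Hence, polynomially many bits suffice.

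## 3 Minimizing the Number of Triangles

An *enlargement* of $(P,Q)$ is a pair $(P^+,Q^+)$ with $P\subseteq P^+$ and $Q\subseteq Q^+$, together with a set of *retained* vertices of $(P,Q)$ that are also vertices of $(P^+,Q^+)$, in the same cyclic order. A diagonal between retained vertices is still a diagonal in the enlargement. In this section we prove the following, where $c$ is an absolute constant.

**Theorem 4.** *One can compute in polynomial time a list $\mathcal W$ of witnesses, each a set of at most $c$ vertices, and a compatible triangulation of $(P,Q)$ with $O(n+|\mathcal W|)$ triangles, with the following property. For every enlargement $(P^+,Q^+)$, only $O(M(P^+,Q^+))$ witnesses consist entirely of retained vertices.*

Since $(P,Q)$ is an enlargement of itself, the triangulation has $O(M(P,Q))$ triangles.

**General strategy.** We cut each polygon into parts that behave like convex polygons, and we overlay the two decompositions. Call a polygon *round* if every finite set of points on its boundary is the set of leaves of a plane rooted tree such that: the tree otherwise lies in the interior, the root has degree one, and every path from a leaf to the root consists of at most six segments. For sets $X,Y$ of vertex pairs, let $\chi(X,Y)$ be the number of crossing pairs in $X\times Y$.

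**Lemma 5.** *Let $W_P$ and $W_Q$ be sets of noncrossing diagonals that cut $P$ and $Q$, respectively, into round polygons. Then $(P,Q)$ has a compatible triangulation with $O(n+\chi(W_P,W_Q))$ triangles, which can be constructed from the trees in polynomial time.*

*Proof.* Draw $W_P\cup W_Q$ as chords of a convex $n$-gon and make every crossing a vertex. In each face, add a center adjacent to all its corners. This gives a triangulated disk $H$ of size $O(n+\chi(W_P,W_Q))$.

We draw $H$ in $P$ with $O(1)$ bends per edge. Draw the boundary and $W_P$ straight, with the crossing vertices in the right order. Within a round part $A$, it remains to draw noncrossing chords and the stars of the centers. Take a tree for the vertices of $H$ on the boundary of $A$. For each end of an undrawn edge at such a vertex, run a parallel copy of its path to the root. In a thin neighborhood of the tree, these copies can be made disjoint except at their starting points, with $O(1)$ segments each. Near the root they form a single bundle. We stop them on a small convex arc that bulges toward the bundle. The chords and the stars are then drawn straight in the convex hull of the stopping points.

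Draw $H$ in $Q$ in the same way, and subdivide edges so that both drawings have the same vertices. Each face is now a pair with $O(1)$ vertices, to which Theorem 2 applies. ∎

**Windows and light diagonals.** Triangulate $P$ without Steiner points and fix a boundary edge $e_0$. The edges of the triangulation are the *nodes* of a binary tree rooted at $e_0$. The children of a node are the other two sides of the triangle below it, and the leaves are the other boundary edges. Every node spans a boundary path, whose first and last vertices are its *left* and *right* endpoints. The *size* of a node is the length of this path. Of two siblings, one of smaller or equal size is *light* and the other is *heavy*. A *heavy path* starts at the root or at a light node and follows heavy children.

For a node $d$ at or below $e$, consider the lines that cross every node from $e$ to $d$ in its interior and in the downward direction. Let $V_e(d)$ be the set of points where they meet $e$. These lines are the zero sets of the affine functions that are positive at all the left endpoints and negative at all the right ones. Hence, $V_e(d)$ is an open interval, and it shrinks as $d$ moves down.

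An infeasible system of strict homogeneous linear inequalities in three variables has an infeasible subsystem with at most four inequalities. Suppose that $V_e(d)$ is empty, or has no point on a given side of a point of $e$. Then this remains true for lines that only have to cross $e$, $d$, and at most four suitable nodes in between. We call these nodes a *certificate* of the statement.

Walk down each heavy path. Declare a diagonal $d$ a *window* if $V_e(d)=\emptyset$, where $e$ is the last window on the path or, if there is none, the first node of the path. Store a certificate with each window. The windows and the light diagonals cut $P$ into *sleeves*. Each sleeve consists of the triangles below consecutive nodes of a heavy path, the first of which is its *top*. These nodes are met by a single segment, the *spine* of the sleeve.

Let $T_P$ be the set of windows and $L_P$ the set of light diagonals. Define $T_Q$ and $L_Q$ in the same way, with the same root.

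**Lemma 6.** $\chi(L_P,L_Q)=O(n)$.

*Proof.* Nested light nodes differ in size by a factor of at least two. So each polygon has at most $n/2^j$ light nodes with size in $[2^j,2^{j+1})$. Charge a crossing to the larger of the two nodes. The smaller one has an endpoint of the larger one in the interior of its boundary path. The light nodes with this property, for a fixed endpoint, are nested. Hence, a node with size below $2^{j+1}$ is charged $O(j+1)$ times, and $\sum_j (j+1)n/2^j=O(n)$. ∎

**Choosing the parts.** We describe the construction of $W_P$; that of $W_Q$ is symmetric. The diagonals of the triangulation of $P$ that cross a window $\tau\in T_Q$ form at most two downward paths, one for each endpoint of $\tau$. We call them the *arms* of $\tau$.

We proceed top-down, starting from the *base* $e=e_0$. Identify the base $e$ with a real interval, increasing from left to right. Order the arms containing $e$ by the preorder of their last nodes, with left children first. For each such arm $\alpha$, let $p_\alpha$ be the midpoint of the last nonempty interval $V_e(d)$ with $d\in\alpha$. Compute a nondecreasing sequence $(h_\alpha)$ that minimizes $\sum_\alpha|h_\alpha-p_\alpha|$. This is an isotonic median regression. A solution whose values are among the $p_\alpha$ is found by pooling adjacent violators, using only comparisons.

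Let $R$ consist of $e$ and of the nodes $d$ below $e$ such that $d\in\alpha$ and $h_\alpha\in V_e(d)$ for some arm $\alpha$. The *part* of $e$ is the union of the sleeves whose tops are in $R$. Since $R$ contains the path from $e$ to each of its nodes, the part is a polygon that contains the triangle below every node of $R$. The diagonals bounding the part from below are added to $W_P$ and become bases. They are tops of sleeves, so $W_P\subseteq T_P\cup L_P$.

**Lemma 7.** *Every part is round.*

*Proof.* For each lowest node $d\ne e$ of $R$, take a *sightline*, that is, a segment from $d$ to $h_\alpha$ for an arm $\alpha$ that puts $d$ in $R$. Since $(h_\alpha)$ is nondecreasing, two sightlines can meet only on $e$. Let $e'$ be a segment parallel to $e$, just inside the top triangle, that crosses all the sightlines and the first spine. Cut these off at $e'$; if the first spine is a single point, move it to $e'$. Consider the following six layers of directed segments:

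1. $e'$, directed toward one of its endpoints, which will be the root;
2. the sightlines, directed upward;
3. on the top of each sleeve but the first, a segment from the spine to a sightline;
4. the spines, directed upward;
5. in each triangle, a segment from its centroid to a point of the previous layers;
6. for each given boundary point, a segment to the centroid of a triangle containing it.

Every segment outside the first layer has its head on an earlier layer, and two segments of one layer meet at most in their heads. From each given point, move forward along the earliest layer that contains the current point. The motion depends only on the current point, so two paths that meet stay together. Each path uses each layer at most once. Hence, the paths form the required tree. ∎

**Witnesses.** Fix a base $e$ and an arm $\alpha$ containing it. Let $b_\alpha$ be the first node of $\alpha$ below $e$ with $h_\alpha\notin V_e(b_\alpha)$. We say that $\alpha$ is *finished* if there is no such node, and *blind* if $V_e(b_\alpha)=\emptyset$. Otherwise $\alpha$ is *left* or *right*, according to the side of $h_\alpha$ on which $V_e(b_\alpha)$ lies; in this case $p_\alpha\in V_e(b_\alpha)$. The next base on $\alpha$, if any, is at or below $b_\alpha$. An arm is finished at no more than one base.

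A *block* is a maximal sequence of arms with the same value $h_\alpha$. Slightly decreasing the values in a prefix of a block does not improve the regression. Hence, at most half of the arms in any prefix are left. Symmetrically, at most half of the arms in any suffix are right.

Take a maximum matching in which a right arm may be matched to a later left arm of its block. By Hall's theorem, the number of unmatched left arms in a block is the largest excess of left over right arms in a prefix. This is at most the number of finished and blind arms in the block. The same bound holds for the unmatched right arms. Thus, the number of arms containing $e$ is at most twice the size of the matching, plus three times the number of finished and blind arms.

We create a witness for each blind arm and for each matched pair. For each arm $\alpha$ involved, the witness contains the endpoints of the nodes in two certificates: one for the emptiness of $V_e(b_\alpha)$ or for its position relative to $h_\alpha$, and the one stored with the window to which $\alpha$ belongs. Let $\mathcal W$ list the witnesses of all the bases of both polygons.

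Summing over the bases gives $\chi(W_P,T_Q)+\chi(T_P,W_Q)=O(n+|\mathcal W|)$. By Lemma 6, we get $\chi(W_P,W_Q)=O(n+|\mathcal W|)$, and Lemmas 5 and 7 yield the triangulation. The next lemma completes the proof of Theorem 4.

**Lemma 8.** *For every enlargement, $O(M(P^+,Q^+))$ witnesses consist of retained vertices.*

*Proof.* By symmetry, we only count the witnesses created at the bases of $P$. Let $K$ be an optimal compatible triangulation of $(P^+,Q^+)$. Call a window of $Q$ *certified* if all the endpoints in its certificate are retained.

We claim that an open triangle of $K$ meets at most three certified windows in $Q^+$. Suppose that it meets $\tau_1$ and $\tau_2$, with $\tau_2$ below $\tau_1$. All the nodes in the certificate of $\tau_2$ lie on the path from $\tau_1$ to $\tau_2$, and they are diagonals of $Q^+$. A segment from $\tau_1$ to $\tau_2$ inside the triangle crosses all of them downward, which contradicts the certificate. So none of the windows met by the triangle is below another one. Each of them has a different corner of the triangle strictly below it, and the claim follows.

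The homeomorphism defined by $K$ maps each certified window $\tau$ to a polygonal curve $\gamma_\tau$ through the interior of $P^+$. These curves are disjoint, except at their endpoints. By the claim, and since an edge of $K$ lies on at most one window, they have $O(M(P^+,Q^+))$ bends in total.

For an arm $\alpha$ of $\tau$, direct $\gamma_\tau$ toward the endpoint below $\alpha$. The curve meets every node of $\alpha$ with retained endpoints, and the first meetings occur in downward order. Consider a retained witness at a base $e$. For each of its arms $\alpha$, let $\sigma_\alpha$ be the portion of the curve between its first meetings with $e$ and with $b_\alpha$. We show that one of these portions has a bend in its interior.

If $\sigma_\alpha$ is straight, it crosses all the nodes of the corresponding certificate downward. This is impossible for a blind arm. Now let a right arm $\beta$ be matched with a later left arm $\alpha$. The intervals $V_e(b_\beta)$ and $V_e(b_\alpha)$ are nonempty and disjoint, so neither node is at or below the other. By the order of the arms, $b_\beta$ is to the left of $b_\alpha$. If both portions are straight, the certificates imply that $\sigma_\beta$ starts weakly to the right of $h_\beta=h_\alpha$, and $\sigma_\alpha$ weakly to its left. Then the two portions intersect. This is a contradiction, as two arms containing $e$ belong to different windows.

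For a fixed arm, the portions at different bases have disjoint interiors. Hence, each bend is charged at most twice. ∎

We will also need the fact that cutting along common diagonals is harmless up to a constant factor.

**Corollary 9.** *If noncrossing common diagonals cut $(P,Q)$ into pairs $(P_i,Q_i)$, then $\sum_i M(P_i,Q_i)=O(M(P,Q))$.*

*Proof.* Fix a boundary edge $e_0$. Run the algorithm on each $(P_i,Q_i)$, rooted at $e_0$ or at the diagonal that separates it from $e_0$. Apply the proof of Lemma 8 to all the pairs at once, with $(P,Q)$ as the enlargement and all the vertices retained. The claim in that proof holds for the windows of all the pairs together: if $\tau_1$ separates $\tau_2$ from $e_0$, the certificate of $\tau_2$ still lies between $\tau_1$ and $\tau_2$. Hence, there are $O(M(P,Q))$ witnesses overall. The pairs have $O(n)$ vertices in total, and the statement follows. ∎

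## 4 Covering the Boundary with Few Pieces

From now on, let $s=s(P,Q)$. By Theorem 2, we may assume that $s\ge1$. An *interval* is a counter-clockwise boundary path with at least one edge. The objects below exist in both polygons, and containment and disjointness refer to both, unless we name one. There are three kinds of *pieces*.

- A *pocket* is a boundary edge, or a subpolygon that is cut off by a common diagonal and has a compatible triangulation without Steiner points. The edge or diagonal is its *lid*, and its interval is its *side*.
- A *tube* is a subpolygon that lies between two noncrossing common diagonals, its *ends*, and has a compatible triangulation without Steiner points. Its *sides* are the two boundary paths between the ends. If one side is a single vertex, the tube is *degenerate*. The edges of the triangulation that join the two sides are its *rungs*.
- A *fan* consists of consecutive pockets, whose lids form its *chain*, and of the triangles spanned by these lids and an *apex*, which is an interior point of each polygon. The segments from the apex to the chain vertices, called *spokes*, pass through the interior of the polygon. The triangles are positively oriented, and their angles at the apex sum to less than $\pi$. The *side* of the fan is the interval covered by its pockets.

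Each piece comes with a compatible triangulation without interior vertices. The *vertices* of a piece are those of its sides. Two pieces are *disjoint* if they share no interior point and no boundary edge. A piece $A$ is *supported by* a piece $B$ if every side of $A$ lies in a side of $B$.

A *draft* is a set of pieces whose sides partition the boundary edges; the endpoints of the sides are its *breakpoints*. A draft is *$P$-valid* if its pieces are pairwise disjoint in $P$. It is *$Q$-valid* if the same holds in $Q$, and *valid* if both hold.

A fan can be *retracted* by moving its apex slightly inward. What is lost is a quadrilateral made of two triangles. Once its fans are retracted, the complement of a valid draft with $N$ pieces consists of *residual pairs* with $O(N)$ vertices in total. The goal of this section is the following.

**Theorem 10.** *A valid draft with $O(s)$ pieces can be computed in polynomial time.*

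**General strategy.** Theorem 3 allows us to optimize over the drafts that are valid in one polygon. Two such drafts cannot simply be combined, since a tube that is needed in $P$ may be crossed by a fan in $Q$. We therefore optimize three times, in $P$, in $Q$, and again in $P$. In the second and third rounds, we pay for destroying those tubes of the previous draft that are expensive to replace.

We start with three elementary facts.

**(F1)** *A segment in the polygon whose endpoints lie in a piece is contained in that piece. Hence, if $A$ is supported by $B$, and the apex of $A$ (if any) lies in $B$, then $A\subseteq B$.* This is clear for pieces bounded by diagonals. For a fan, a segment joining the two outer spokes spans a triangle with the apex. This triangle lies in the polygon, because its boundary does, and therefore it lies in the fan.

**(F2)** *Let $z$ be a strictly convex corner of a polygon. If a vertex $k$ sees an interior point of each of the two edges at $z$, then $kz$ is a diagonal.* Indeed, $k$, $z$, and the two points form a quadrilateral that is strictly convex at those two points.

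**(F3)** *Suppose that the lids of consecutive pockets span non-overlapping triangles with a common vertex, as in a degenerate tube. Then their union contains $O(1)$ disjoint fans and pockets covering the same interval.* Group the spokes according to their quadrants in $P$ and in $Q$. Each of the $O(1)$ groups with at least two spokes gives a fan, after a retraction if the common vertex is on the boundary. Only $O(1)$ lids remain.

**Reduced chains and leaning fans.** Consider the chain of lids of consecutive pockets covering an interval $I$. An inner vertex of the chain is *convex* if the angle between its two lids, outside the pockets, is less than $\pi$ in both polygons. The chain is *reduced* if it has no convex vertex. In a fan, the two neighbors of a convex vertex are joined by a common diagonal, so its two pockets can be merged. Thus, we always assume that fans have reduced chains.

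**Lemma 11.** *Let $k$ be an inner vertex of a reduced chain on $I$. Then $k$ is not interior to the side of any pocket on a subinterval of $I$. Consequently, the reduced chain on $I$ is unique. Also, if $I$ lies in a side of a piece $B$, then the triangulation of $B$ has an edge from $k$ to a point outside $I$.*

*Proof.* Suppose that such a pocket exists. Among its lid and its diagonals, choose $ab$ spanning a minimal interval that has a chain vertex in its interior. By minimality, this vertex $k'$ is unique and is the third corner of the triangle below $ab$. By (F1), the segments $k'a$ and $k'b$ lie in the two pockets of the chain at $k'$. So the angle of the chain at $k'$ is contained in an angle of this triangle, in both polygons. Hence $k'$ is convex, a contradiction.

It follows that the vertices of a reduced chain are exactly those not interior to any pocket on a subinterval of $I$. Finally, if all the neighbors of $k$ in $B$ were in $I$, then some triangle at $k$ would have one corner before $k$ and one after $k$. Its third side would be the lid of a pocket containing $k$. ∎

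The reduced chain can thus be computed by Theorem 2. Once it is known, the apex can be chosen independently in $P$ and in $Q$.

**Lemma 12.** *Any two fans on an interval $I$ contain a common fan on $I$. Moreover, one can decide in polynomial time whether $I$ has a fan and, if so, compute a fan $F_\varepsilon(I)$ depending on a parameter $\varepsilon>0$, such that every fan on $I$ contains $F_\varepsilon(I)$ for all sufficiently small $\varepsilon$. The apex of $F_\varepsilon(I)$ is a rational function of $\varepsilon$ of bounded degree.*

*Proof.* We work in one polygon. For an apex $z$, let $\lambda(z)$ be the angle between the first lid and the first spoke, and $\rho(z)$ the angle between the last lid and the last spoke. Let $z$ and $z'$ be two apices.

If $\lambda(z)\le\lambda(z')$ and $\rho(z)\le\rho(z')$, then $z$ lies in the fan of $z'$. Otherwise, the outer spokes of $z$ would meet before reaching $z$. If $\lambda(z)<\lambda(z')$ and $\rho(z)>\rho(z')$, then the first spoke of $z$ crosses the last spoke of $z'$ at a point $z''$. Each inner vertex of the chain sees both edges at the corner $z''$, along its spokes to $z$ and $z'$. By (F2), $z''$ is an apex. In either case there is an apex, the *meet* of $z$ and $z'$, that has the smaller value of both angles and whose fan lies in both fans.

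The set of apices is open. Up to lower-dimensional faces, it is a union of cells of the arrangement of the lines through two vertices. For each such cell, with centroid $g$, and for each of its corners $w$, take the point $(1-\varepsilon)w+\varepsilon g$. Let the apex of $F_\varepsilon(I)$ be the meet of all these points. As $\varepsilon\to0$, both of its angles tend to their infima, and by openness no apex attains either infimum. ∎

We call $F_\varepsilon(I)$ the *leaning fan* of $I$. Replacing fans by leaning fans, for small $\varepsilon$, preserves validity in each polygon.

**Subdividing pieces.** The next lemma turns a triangulation into a draft.

**Lemma 13.** *Let $K$ be a compatible triangulation with $k$ Steiner points, and let $Z$ be a nonempty set of boundary edges. There is a valid draft with $O(k+|Z|)$ pieces, made of triangles of $K$, in which each edge of $Z$ is a pocket and only $O(k+|Z|)$ triangles are left uncovered.*

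*Proof.* Repeatedly remove a triangle that has two sides on the current boundary, neither of them in $Z$. The removed triangles form pockets, whose lids bound the remaining disk. The dual graph of this disk is connected, has cycle rank $k$, and has at most $|Z|$ leaves. Hence, it has at most $|Z|+2k$ nodes of degree three. Call a triangle *special* if it has degree three or contains an edge of $Z$.

The other triangles have one boundary side each, and they form $O(k+|Z|)$ paths. If a triangle of a path has a Steiner vertex, then all the triangles of that path share it, and we group them as in (F3). Every other path, together with its pockets, is a tube. The remaining lids give pockets. ∎

Applied to an optimal triangulation and a single edge, the lemma gives a valid draft $\mathcal K$ with $O(s)$ pieces that leaves $O(s)$ triangles uncovered. This draft is used only in the analysis.

To *subdivide* a piece at a set of vertices, we apply Lemma 13 to the piece itself, regarded as a pair. The set $Z$ consists of its lid, ends, or outer spokes, and of the edges of its sides incident to the given vertices. We keep the resulting pieces that lie on its sides. When a fan is subdivided, the paths around its apex are again fans.

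To subdivide a draft $\mathcal A$ *by* a draft $\mathcal B$, we subdivide every piece of $\mathcal A$ at the breakpoints of $\mathcal B$. This gives $O(|\mathcal A|+|\mathcal B|)$ pieces and as many uncovered triangles. Every new side lies in a side of $\mathcal B$.

**Intersecting pieces.** The next three lemmas show that two pieces can be reconciled at constant cost. All their proofs are constructive.

**Lemma 14.** *Let $F$ be a fan supported by a piece $B$. One can select $O(1)$ lids of $F$ so that their pockets, together with one fan on each remaining maximal subchain, are pairwise disjoint and lie in $F\cap B$.*

*Proof.* The pockets of $F$ lie in $B$, by (F1). By Lemma 11, each inner vertex $k$ of the chain has an edge $g_k$ in the triangulation of $B$ that leads outside the side of $F$. Retract $F$ so that its apex lies on no $g_k$, and so that the apex of $B$, if any, is not on an outer spoke of $F$.

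In each polygon, $g_k$ has one of three types: it ends inside $F$ at the apex of $B$, it leaves $F$ through the first spoke, or it leaves $F$ through the last spoke. The vertices whose edges go to the apex of $B$ are consecutive. Since the edges $g_k$ do not cross, those leaving through the first spoke precede those leaving through the last one. Hence, the inner vertices form $O(1)$ groups of consecutive vertices, each with a single type in $P$ and a single type in $Q$. Select the lids that do not join two vertices of the same group.

Consider a group from $k$ to $k'\neq k$ in one polygon. For the first type, the apex of $B$ is an apex for the group. For the second type, let $z'$ be the point where $g_{k'}$ crosses the spoke of $k$. A vertex $k''$ between $k$ and $k'$ sees the segment $k'z'$ along its spoke, and the segment $kz'$ along $g_{k''}$. By (F2), $z'$ is an apex for the group. The third type is symmetric.

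In all cases the apex lies in $B$, and so does the fan, by (F1). By Lemma 12, we can shrink this fan so that it also lies in the portion of $F$ spanned by the group. These portions are disjoint. ∎

**Lemma 15.** *Let $I$ be an interval from $i$ to $j$ that lies in a side of $A$ and in a side of $B$, where $A$ and $B$ are pockets or tubes. Suppose that their triangulations contain edges $ja$ and $ib$, respectively, with $a,i,j,b$ distinct and in this cyclic order. Then $I$ has a fan in $A\cap B$ whose apex is the crossing point $z$ of the two edges.*

*Proof.* The region bounded by $I$, $jz$, and $zi$ lies in $A\cap B$, by (F1). Start with the chain of the maximal pockets of $A$ within $I$. Each of its inner vertices has an edge of $A$ that leaves the region. This edge cannot cross $ja$, so it leaves through $zi$.

Suppose that an inner vertex $k$, with neighbors $k^-$ and $k^+$, is convex. Consider the polygon bounded by $k^-kk^+$, by the edges just described at $k^-$ and $k^+$, and by a portion of $zi$. Here we use $jz$ if $k^+=j$, and no edge if $k^-=i$. All its vertices other than $k^-$ and $k^+$ are strictly convex, so $k^-k^+$ is a diagonal. This holds in both $P$ and $Q$, hence we can merge the two pockets at $k$. Repeat until the chain is reduced.

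By Lemma 11, each remaining inner vertex also has an edge of $B$ that leaves the region, necessarily through $jz$. By (F2), it sees $z$. ∎

**Lemma 16.** *Let $I$ be a side of a piece $A$, contained in a side of a piece $B$. If $A$ is a tube, assume that no interior vertex of its other side $J$ is a vertex of $B$. Then $I$ can be covered by $O(1)$ disjoint fans and pockets in $A\cap B$.*

*Proof.* If $A$ is a pocket, use (F1). If it is a fan, use Lemma 14. Let $A$ be a tube. The portion of $I$ spanned by the rungs at one endpoint of $J$ is the side of a degenerate tube. We handle these at most two portions by (F3) and Lemma 14.

What remains of $I$, if anything, is the side $I'$ of a subtube $A'$, whose ends lead to interior vertices of $J$. Let $I'$ go from $i$ to $j$. If $I'$ is the side of a pocket, we are done. Otherwise, consider the maximal pockets of $B$ within $I'$. The lid of each is a side of a triangle of $B$ whose third corner is outside $I'$. Along $I'$, these corners are first vertices between $J$ and $i$, then the apex of $B$, and then vertices between $j$ and $J$. This splits $I'$ into at most three intervals.

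The middle interval carries a portion of the fan $B$, to which we apply Lemma 14 with the piece $A'$. For the first interval, the end of $A'$ at $i$ crosses the edge of $B$ from the last vertex of the interval to the last of its third corners. So Lemma 15 applies to $A'$ and $B$, or to $A'$ and a pocket of $B$ if $B$ is a fan. The last interval is symmetric. The pieces obtained for the three intervals are separated by edges of $B$, and hence they are disjoint. ∎

**Corollary 17.** *The boundary edges shared by two pieces $A$ and $B$ can be covered by $O(1)$ disjoint pieces in $A\cap B$.*

*Proof.* Subdivide $A$ at the endpoints of the sides of $B$. Keep the tubes supported by $B$, which lie in $B$ by (F1). Apply Lemma 16 to every other side contained in a side of $B$. ∎

To *open* a tube means to replace it by disjoint fans and pockets that lie in it and cover its sides.

**Lemma 18.** *There is a constant $c_0$ such that a tube $U$ can be opened into at most $c_0$ pieces in each of the following cases:*

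1. *$U$ is degenerate;*
2. *the sides of $U$ lie in sides of two pieces $B_1,B_2$ that are disjoint in $P$, and also in sides of two pieces $B_1',B_2'$ that are disjoint in $Q$.*

*Proof.* The first case is (F3). In the second case, an interior vertex of a side of one of $B_1,B_2$ is not a vertex of the other, as they are disjoint in $P$. For $i=1,2$, cover the $i$-th side by pieces in $U\cap B_i$, using Lemma 16. Then shrink the fans into $B_i'$, using Lemma 14. ∎

We call a tube *loose* if it can be opened into at most $c_0$ pieces. This can be tested in polynomial time, by trying all the partitions of its sides into at most $c_0$ intervals, with pockets and leaning fans.

**Marks.** We now record where a draft $\mathcal A$ is expensive to open. Root the triangulation of each tube of $\mathcal A$ at one end. Root each pocket of $\mathcal A$, and each pocket of a fan of $\mathcal A$, at its lid. Scan the diagonals top-down. *Mark* a diagonal $d$ if it has an ancestor $d'$ such that $d'$ and $d$ are the ends of a non-loose tube within the piece, and no diagonal strictly between them is marked.

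In a subdivision of $\mathcal A$, the rungs of every tube $U$ form a downward path. We get two properties.

**(M1)** *If $U$ has $r$ marked rungs, it can be opened into $O(r+1)$ pieces.* Cut $U$ at its marks. From each portion, remove the last triangle and keep its pocket as a piece. The rest of the portion is empty or loose, since otherwise its lower end would be marked.

**(M2)** *Between any two marked rungs of $U$ there is a non-loose subtube.* This follows from the marking rule, applied to the lower of the two rungs.

A piece *holds* a diagonal if both endpoints are vertices of the piece, and the diagonal is not the lid of a pocket piece or an end of a tube piece. By (F1), the diagonal then passes through the interior of the piece. Let $u(\mathcal A,\mathcal B)$ be the number of marks of $\mathcal A$ that are held by no piece of $\mathcal B$.

**Lemma 19.** *Let $\mathcal A$ and $\mathcal B$ be drafts, each valid in at least one polygon.*

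1. *If $\mathcal B$ is valid, then $u(\mathcal A,\mathcal B)=O(|\mathcal A|+|\mathcal B|)$.*
2. *One can compute a draft $\mathcal A|\mathcal B$ with $O(|\mathcal A|+|\mathcal B|+u(\mathcal A,\mathcal B))$ pieces, each contained in a piece of $\mathcal A$ and supported by a piece of $\mathcal B$, such that pieces coming from the same piece of $\mathcal A$ are disjoint.*

*Proof.* Subdivide $\mathcal A$ by $\mathcal B$. Call a resulting tube *unsupported* if no piece of $\mathcal B$ supports it.

(1) There are $O(|\mathcal A|+|\mathcal B|)$ marks that are edges of uncovered triangles, or lids or ends of pieces of $\mathcal B$. Any other mark is held, unless it is a rung of an unsupported tube. Every subtube of an unsupported tube is loose, by Lemma 18. By (M2), an unsupported tube thus has at most one marked rung.

(2) Open the unsupported tubes by (M1). If a rung of such a tube joins interior vertices of its two sides, then it is not held. Each other rung is incident to a corner of the tube. The rungs at one corner bound degenerate tubes, so by (M2) at most one of them is marked. The bound follows. ∎

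**The algorithm.** We compute three drafts.

1. Let $\mathcal A$ be a $P$-valid draft that minimizes $|\mathcal A|$.
2. Let $\mathcal B$ be a $Q$-valid draft that minimizes $|\mathcal B|+u(\mathcal A,\mathcal B)$.
3. Let $\mathcal C$ be a $P$-valid draft that minimizes $|\mathcal C|+u(\mathcal B,\mathcal C)$, subject to each of its pieces being supported by a piece of $\mathcal B$.

All three optima are $O(s)$. For the first two, $\mathcal K$ is a feasible solution, and Lemma 19(1) bounds its cost.

For the third, let $\mathcal A'=\mathcal A|\mathcal B$. This draft is $P$-valid and has $O(s)$ pieces. Subdivide $\mathcal K$ by $\mathcal A'$, and consider a nondegenerate tube of the result that no piece of $\mathcal B$ supports. Its sides lie in two different pieces of $\mathcal B$, which are disjoint in $Q$. They also lie in two different pieces of $\mathcal A'$, since each piece of $\mathcal A'$ is supported by a single piece of $\mathcal B$. These two pieces are disjoint in $P$. By Lemma 18, every tube that no piece of $\mathcal B$ supports is therefore loose. Opening all such tubes gives a valid draft with $O(s)$ pieces, each supported by a piece of $\mathcal B$. By Lemma 19(1), its cost is $O(s)$.

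Finally, compute $\mathcal B|\mathcal C$, which has $O(s)$ pieces. Its pockets and tubes lie in the pieces of $\mathcal C$ that support them, by (F1). Use Lemma 14 to achieve the same for its fans. The resulting draft is valid. Indeed, two pieces coming from the same piece of $\mathcal B$ are disjoint by construction. Two pieces coming from different pieces of $\mathcal B$ are disjoint in $Q$, since $\mathcal B$ is $Q$-valid. By the constraint in Step 3, they lie in different pieces of $\mathcal C$, so they are also disjoint in $P$.

**Running time.** It remains to carry out the three minimizations. The candidates are the polynomially many pockets, tubes, and leaning fans. Their containment and disjointness relations are the same for all sufficiently small $\varepsilon$.

Overlay the candidates in the relevant polygon. Form the planar graph with a node for each face of the overlay, and an outer node for each boundary edge, where nodes are joined when they are incident. Each candidate is a connected set of nodes that includes an outer node, and two candidates are disjoint exactly when their sets are. Draw the graph in a disk, with the outer nodes on its boundary, and trace each set by a curve. This gives an input of polynomial size for Theorem 3.

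Give a candidate the weight $\Lambda\ell+h-1$, where $\ell$ is the number of its boundary edges, $h$ is the number of marks it holds, and $\Lambda$ is large. Every single edge is a candidate, so an optimal set covers the whole boundary. Disjoint pieces hold different marks, so this set is an optimal draft. This concludes the proof of Theorem 10.

## 5 Minimizing the Number of Steiner Points

Let $\mathcal E$ be the draft given by Theorem 10. Triangulating its residual pairs by Theorem 2 already gives $O(s^2)$ Steiner points. In this section, we obtain $O(s)$ by splitting the fans of $\mathcal E$ at suitable lids.

Let $E$ be the set of the lids in the chains of the fans of $\mathcal E$. For $S\subseteq E$, the *runs* of $S$ are the maximal subchains that avoid $S$. An *$S$-splitting* of $\mathcal E$ replaces each fan by the pockets of its lids in $S$ and by one fan for each of its runs. We require the new fans to be disjoint and to lie in the old one. A splitting is a valid draft with $O(s+|S|)$ pieces. Its *cost* is the sum of the values of $M$ over its residual pairs.

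**Lemma 20.** *There is a set $S^*\subseteq E$ with $|S^*|=O(s)$ and an $S^*$-splitting of cost $O(s)$.*

*Proof.* Subdivide $\mathcal K$ by $\mathcal E$. The result $\mathcal K'$ has $O(s)$ pieces and leaves $O(s)$ triangles uncovered. Let $S_0$ consist of the lids in $E$ whose closed intervals contain a breakpoint of $\mathcal K'$, and take any $S_0$-splitting $\mathcal E_0$. Every run of $S_0$ lies in a side of $\mathcal K'$, and every side of $\mathcal K'$ shares edges with at most three pieces of $\mathcal E_0$.

Consider pieces $A\in\mathcal K'$ and $B\in\mathcal E_0$ that share an edge. If $B$ is a fan, it is supported by $A$, and we shrink it into $A$ by Lemma 14. The lids selected in these applications, together with $S_0$, form $S^*$. The fans obtained define an $S^*$-splitting $\mathcal E^*$. If $B$ is a pocket or a tube, we cover the edges it shares with $A$ by Corollary 17. Retract all the new fans.

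The new pieces form a valid draft $\mathcal G$, and each $A\in\mathcal K'$ contains $O(1)$ of them. So what they leave uncovered in $A$ consists of pairs with $O(1)$ vertices in total. By Theorem 2, the residual pairs of $\mathcal G$ have compatible triangulations with $O(s)$ triangles overall.

Each piece of $\mathcal G$ is a fan of $\mathcal E^*$, or lies in a pocket or a tube of $\mathcal E^*$. Hence, the residual pairs of $\mathcal E^*$ are among the pairs obtained by cutting those of $\mathcal G$ along the lids and ends of these pockets and tubes. Corollary 9 completes the proof. ∎

For any $S\subseteq E$, let $\mathcal E_S$ be the $S$-splitting that uses leaning fans. Apply Theorem 4 to each of its residual pairs, and let $\mathcal W_S$ list all the witnesses. The algorithm of Theorem 4 selects the parts and the witnesses by the signs of polynomials of bounded degree in the coordinates. Hence, $\mathcal W_S$ is the same for all $\varepsilon\in(0,\varepsilon_0]$, where $\varepsilon_0$ is computable in polynomial time.

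Taking $\varepsilon=\varepsilon_0$, we obtain a compatible triangulation of $(P,Q)$ with $O(s+|S|+|\mathcal W_S|)$ Steiner points. Call a run of $S$ *dirty* if it contains a lid of $S^*$.

**Lemma 21.** *Only $O(s+|S|)$ witnesses in $\mathcal W_S$ contain no apex of a dirty run.*

*Proof.* We build an $(S\cup S^*)$-splitting. Each of its runs lies in a run of $S^*$, and so spans a portion of a fan of $\mathcal E^*$. Take $\varepsilon$ so small that the leaning fan of each non-dirty run of $S$ lies in a retraction of its portion, and keep these fans. For each other run, use Lemma 12 to choose a retracted fan that lies both in its portion and in the fan of $\mathcal E_S$ containing that run.

This splitting has cost $O(s+|S|)$. Indeed, its residual pairs consist of those of $\mathcal E^*$, of one triangle for each lid in $S\setminus S^*$, and of two triangles for each run. Moreover, its residual pairs are enlargements of those of $\mathcal E_S$, in which all the vertices are retained, except for the apices of the dirty runs. The statement follows from Theorem 4. ∎

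**Reweighting.** For each $\kappa=1,\dots,n$, give every lid in $E$ weight $1$, and perform $\lceil5\kappa\ln n\rceil+1$ rounds as follows. Let $w$ be the current total weight, let $c$ be the constant of Theorem 4, and set $m=5c\kappa$.

1. Scan each chain, and put a lid in $S$ whenever it would bring the weight of the current run above $w/m$. Then $|S|\le m$, and every run has weight at most $w/m$.
2. Compute $\mathcal W_S$ and the corresponding compatible triangulation of $(P,Q)$.
3. For each run $r$, let $\mu(r)$ be the fraction of the witnesses that contain its apex, or $0$ if there are no witnesses. Multiply the weight of every lid of $r$ by $1+\mu(r)$.

We output the best triangulation found. There are polynomially many rounds, and the weights have polynomially many bits.

*Proof of Theorem 1.* Consider the rounds with $\kappa=\max\{1,|S^*|\}$, so that $m=O(s)$. Suppose that, in some round, at least half of the witnesses contain no apex of a dirty run. Then $|\mathcal W_S|=O(s)$ by Lemma 21, and that round produces $O(s)$ Steiner points.

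Otherwise, in every round the values $\mu(r)$ of the dirty runs sum to more than $1/2$. So the product of the weights of the lids in $S^*$ grows by a factor of at least $3/2$ per round. On the other hand, $\sum_r\mu(r)\le c$, so the total weight grows by a factor of at most $1+c/m=1+1/(5\kappa)$ per round. After $t$ rounds, we have
$$(3/2)^t\le\bigl(n\,e^{t/(5\kappa)}\bigr)^{\kappa}=n^{\kappa}e^{t/5}.$$
Since $\ln(3/2)>2/5$, this gives $t<5\kappa\ln n$, which contradicts the number of rounds. ∎

## 6 Conclusions and Open Questions

In this paper, we showed that the minimum number of Steiner points in a compatible triangulation of two simple polygons can be approximated within a constant factor in polynomial time. The same follows for the size of a piecewise-linear homeomorphism between them.

We made no attempt to optimize the approximation ratio or the running time, and both are large. We do not know whether the problem admits a polynomial-time approximation scheme, or whether the guarantee of Theorem 4 can be reached in time nearly linear in the size of the output. Our arguments also depend on the polygons being simply connected. It would be interesting to obtain a constant-factor approximation for polygons with holes or for labeled point sets, even when the isotopy class of the homeomorphism is prescribed.
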